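\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\title{A multivariate Berry--Esseen theorem\\ with moments up to order six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a standardized sum of independent random vectors $X_i$, we bound the error of the normal approximation over convex sets by an absolute constant times
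$|\sum_i\E X_i^{\otimes3}|+(\sum_i\E|X_i|^q)^{1/(q-2)}$, for every $3\le q\le6$. The known dimension-free bounds cover $q\le4$. Neither term can be dropped, and the inequality is false for every $q>6$. For $n$ identically distributed summands in $\R^d$ with vanishing third moments and bounded sixth moments of the coordinates, the rate improves from $d/\sqrt n$ to the optimal $d^{3/4}/\sqrt n$. We also obtain an anisotropic form of Ball's bound on the Gaussian perimeter of convex sets.
\end{abstract}

\section{Introduction and results}

Consider independent centered random vectors $X_1,\dots,X_n$ in $\R^d$ whose sum $W$ has covariance matrix $I$. Let $Z$ be a standard normal vector, denote its law by $\gamma$ and its density by $\phi_d$, and put
\[
\Delta(W):=\sup_A|\PP(W\in A)-\gamma(A)|,
\]
where $A$ runs over the convex Borel sets. We write $|\cdot|$ for the Euclidean norm of a vector and for the Frobenius norm of a matrix or tensor. The letters $C$ and $c$ denote positive absolute constants, which may change from line to line. Our estimates involve
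\[
\beta_q:=\sum_i\E|X_i|^q\qquad\text{and}\qquad\kappa:=\sum_i\E X_i^{\otimes3}=\E W^{\otimes3}.
\]
By the \emph{i.i.d.\ case}, we mean that each $X_i$ is distributed as $\xi/\sqrt n$, where $\E\xi=0$ and $\Var(\xi)=I$.

Bounds of the form $\Delta(W)\le K_d\beta_3$ have a long history. Nagaev~\cite{Nag} and G\"otze~\cite{Gtz} obtain $K_d$ of order $d$, and Bentkus~\cite{B03,B05} reaches the order $d^{1/4}$. Rai\v c~\cite{Rai} proves the bound with $K_d=42d^{1/4}+16$ and points out that the optimal order is unknown. Ling~\cite{Ling} has recently settled this question by showing that one can take $K_d=980$.

Fourth moments allow the dimension to grow faster. Fang and Koike~\cite{FK} prove a bound of order $d^{1/4}\beta_4^{1/2}$ up to a logarithm, which is removed by Cai, Yang and Zhang~\cite{CYZ}. The strongest result known to us is due to Zhilova~\cite[Theorems 1.1 and 1.2]{Zh}:
\begin{equation}\label{eq:Zh}
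\Delta(W)\le C\beta_q^{1/(q-2)},\qquad 3\le q\le4,
\end{equation}
with $C=49.7$ for $q=3$ and $C=16.88$ for $q=4$. In the i.i.d.\ case, none of these bounds tends to zero unless $d=o(\sqrt n)$, and an example in \cite{Zh} shows that \eqref{eq:Zh} fails for $q>4$. We show that, up to $q=6$, the third-moment tensor is the only cause of this failure.

\begin{theorem}\label{th:main}
For $X_i$ and $W$ as above and all $3\le q\le6$ with $\beta_q<\infty$,
\begin{equation}\label{eq:main}
\Delta(W)\le C\bigl(|\kappa|+\beta_q^{1/(q-2)}\bigr).
\end{equation}
\end{theorem}

This is a special case of Theorem~\ref{th:gen} below. By Examples~\ref{ex:tensor}--\ref{ex:range}, both terms are of the correct order and the range of $q$ cannot be extended beyond six. For the smaller classes of balls and ellipsoids, bounds which exploit matching or vanishing third moments are given by Zhilova~\cite{Zh20,ZhE}.

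We shall repeatedly use a form of Bessel's inequality. If $Y_i$ are random vectors with $\sum_i\E Y_iY_i^T\preceq I$ and $R_i$ are random tensors of a common order, then
\begin{equation}\label{eq:Bessel}
\Bigl|\sum_i\E[Y_i\otimes R_i]\Bigr|^2\le\sum_i\E|R_i|^2 .
\end{equation}
Indeed, pair the sum with a tensor $T$ whose fibers are $T_a\in\R^d$. The result is $\sum_{a,i}\E\ip{T_a}{Y_i}R_{i,a}$, and the Cauchy--Schwarz inequality applies because $\sum_{a,i}\E\ip{T_a}{Y_i}^2\le|T|^2$.

\begin{remark}
Let $q\le4$ and $\delta=\beta_q^{1/(q-2)}$. Splitting $\kappa$ according to whether $|X_i|\le\delta$ and applying \eqref{eq:Bessel} to that part, we get $|\kappa|\le(\delta^{4-q}\beta_q)^{1/2}+\delta^{3-q}\beta_q=2\delta$. Thus Theorem~\ref{th:main} contains \eqref{eq:Zh} up to the value of the constant. Unlike \cite{Rai,Ling,Zh}, we do not compute our constant.
\end{remark}

\begin{corollary}\label{co:iid}
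In the i.i.d.\ case, the following hold.
\begin{enumerate}
\item[(1)] If $\E\xi^{\otimes3}=0$ and $\E|\xi|^6\le Md^3$, then $\Delta(W)\le CM^{1/4}d^{3/4}/\sqrt n$.
\item[(2)] If $\E\ip\xi u^6\le M$ for all unit vectors $u$, then $\Delta(W)\le CM^{1/2}d^{3/4}/\sqrt n$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $q=6$. In Part (2), we have $M\ge1$ and $\E|\xi|^6\le Md^3$. With an independent copy $\xi'$ of $\xi$, we also have $n|\kappa|^2=\E\ip\xi{\xi'}^3\le M^{1/2}\E|\xi|^3\le Md^{3/2}$.
\end{proof}

For fixed $M$, the central limit theorem over convex sets therefore holds in both situations whenever $d=o(n^{2/3})$.

The geometric input is a bound on weighted Gaussian perimeters. For a convex body $A$ (a compact convex set with non-empty interior), let $\nu$ be the outer unit normal and let $\sigma_A$ be the surface measure on $\partial A$ multiplied by $\phi_d$. Denote by $h_L$ the support function of a set $L$.

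\begin{theorem}\label{th:perim}
Let $A$ be a convex body, $L=-L$ a compact convex set and $B$ a positive-definite matrix. Then
\begin{align}
\int h_L(\nu)\dd\sigma_A&\le\E h_L(Z),\label{eq:per1}\\
\int|\ip{Bx}{\nu(x)}|\dd\sigma_A(x)&\le3|B|,\label{eq:per2}\\
\int|B^{1/2}\nu|\dd\sigma_A&\le\sqrt{3|B|}.\label{eq:per3}
\end{align}
\end{theorem}

The proof is in Section~\ref{sc:perim}. For $B=I$, \eqref{eq:per3} gives the order $d^{1/4}$ of Ball~\cite{Bal}, which is optimal by Nazarov~\cite{Naz}. A related anisotropic estimate, obtained by summing over eigenspaces, is Lemma~3.1 of \cite{Ling}.

Most of the work goes into the following result, proved in Section~\ref{sc:rad}.

\begin{theorem}\label{th:rad}
Let $W=\sum_i\varepsilon_iv_i$, where the $\varepsilon_i$ are independent uniform signs and $v_1,\dots,v_n\in\R^d$ satisfy $\sum_iv_iv_i^T=I$. Put $H:=\sum_i|v_i|^2v_iv_i^T$. Then
\[
\Delta(W)\le C|H|^{1/2}\le C\Bigl(\sum_i|v_i|^6\Bigr)^{1/4}.
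\]
\end{theorem}

The second inequality is \eqref{eq:Bessel}. The corresponding bound in \cite{Zh} has $\tr H$ in place of $|H|$, and the trace may be larger by a factor $\sqrt d$. The Frobenius norm of this matrix also appears in the Wasserstein bounds of Bonis~\cite{Bon}.

Our general result needs only third moments. It is derived from Theorem~\ref{th:rad} in Section~\ref{sc:gen}.

\begin{theorem}\label{th:gen}
Let $X_i$ and $W$ be as in Theorem~\ref{th:main}, and let $\delta>0$ satisfy
\begin{equation}\label{eq:Orl}
\sum_i\E\min\bigl\{|X_i|^6,\ \delta^3|X_i|^3\bigr\}\le\delta^4 .
\end{equation}
Then $\Delta(W)\le C(|\kappa|+\delta)$.
\end{theorem}

For $3\le q\le6$, we have $\min\{r^6,\delta^3r^3\}\le\delta^{6-q}r^q$. Hence $\delta=\beta_q^{1/(q-2)}$ satisfies \eqref{eq:Orl}, which gives Theorem~\ref{th:main}.

We close the section with three examples on sharpness. All are i.i.d., and $\mathbf e_1,\dots,\mathbf e_d$ denotes the standard basis.

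\begin{example}[The first term]\label{ex:tensor}
By \cite[Theorem 1.4(i)]{Zh}, in every dimension there is a law with $|\xi|=\sqrt d$ and $\Delta(W)\ge c\min\{1,d/\sqrt n\}$ for all $n$. Here $|\kappa|\le d/\sqrt n$ by \eqref{eq:Bessel}, while $\beta_q^{1/(q-2)}=d^{q/(2q-4)}/\sqrt n$ is of smaller order for $q>4$.
\end{example}

\begin{example}[The second term]
This is a variant of the lattice example in \cite[Theorem 1.4(ii)]{Zh}. Let $d\ge2$, $L\ge\sqrt d$ and $b^2:=(d-1)/(1-L^{-2})\le d$. Let $\xi$ equal each of $\pm L\mathbf e_1$ with probability $1/(2L^2)$, and otherwise be uniform on $\{\pm b\mathbf e_j;\ j\ge2\}$. Then $\kappa=0$ and $\E|\xi|^q\le L^{q-2}+d^{q/2}$. Since $W$ avoids the slab $0<x_1<L/\sqrt n$, we have $\Delta(W)\ge c\min\{1,L/\sqrt n\}$. This matches \eqref{eq:main} whenever $L^{q-2}\ge d^{q/2}$. In particular, for all $n$, $d\ge2$ and $M\ge2$, the worst-case error in Corollary~\ref{co:iid}(1) has the exact order $\min\{1,M^{1/4}d^{3/4}/\sqrt n\}$.
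\end{example}

\begin{example}[The range of $q$]\label{ex:range}
Let $\xi$ be uniform on $\{\pm\sqrt d\,\mathbf e_j;\ j\le d\}$. We claim that
\begin{equation}\label{eq:lower}
\Delta(W)\ge c\min\{1,d^{3/2}/n\}.
\end{equation}
We have $W\in h\mathbb Z^d$ with $h=\sqrt{d/n}$. If $h>1$, use the slab $0<x_1<1$. Otherwise, let $f$ be the piecewise linear interpolant of $x^2$ at the points of $h\mathbb Z$, and put $S(x):=\sum_j(f(x_j)-x_j^2)$. Then $0\le S\le h^2d/4$ and $\E S(Z)\ge ch^2d$. Hence $\PP(S(Z)\ge c_0h^2d)\ge c_0$ for an absolute $c_0>0$. The sets $\{|x|^2+S(x)\le r\}$ and $\{|x|^2\le r\}$ are convex and contain the same points of $h\mathbb Z^d$, so
\[
2\Delta(W)\ge\PP\bigl(|Z|^2\le r<|Z|^2+S(Z)\bigr).
\]
Choose an absolute $L$ with $\PP(||Z|^2-d|>L\sqrt d)\le c_0/2$ and integrate over $|r-d|\le(L+1)\sqrt d$. This yields $4(L+1)\sqrt d\,\Delta(W)\ge\frac{c_0}2\min\{c_0h^2d,\sqrt d\}$, which is \eqref{eq:lower}.

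Thus the condition $d=o(n^{2/3})$ is necessary even for a symmetric law on a sphere. Moreover, for $n=\lceil d^{3/2}\rceil$ and any $q>6$, the right-hand side of \eqref{eq:main} tends to zero as $d\to\infty$, while the left-hand side does not.
\end{example}

\begin{remark}
In Example~\ref{ex:range}, $d^{3/2}/n=\beta_6^{1/2}$. We do not know whether \eqref{eq:main} becomes true for $q>6$, with a constant depending on $q$, once $\beta_6^{1/2}$ is added to the right-hand side.
\end{remark}

\section{Derivation of the bound for Rademacher sums}\label{sc:rad}

This section is devoted to Theorem~\ref{th:rad}. Put $\delta:=|H|^{1/2}$. We first compare $W$ with $Z$ to precision $\delta^2$, using test functions which are nearly concave. The errors of an interpolation between $W$ and $Z$ are then dominated by the effect of an independent noise with covariance of order $H$. Passing to indicators costs a factor $1/\delta$, and the noise is removed by an argument over dyadic scales.

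Assume that all $v_i$ are non-zero. Let $e_i:=v_i/|v_i|$, let $\partial_i$ be the derivative along $v_i$, and put $B:=H/\delta^2$ and $N:=B^{1/2}$. Since $|H|^2=\sum_{i,j}|v_i|^2|v_j|^2\ip{v_i}{v_j}^2$, we have
\[
|B|=1,\qquad\ip BH=\delta^2,\qquad\sum_i|v_i|^8\le\delta^4 .
\]
We may assume that $\delta$ is below any given absolute constant. In particular, $|v_i|^2\le\delta\le1/2$. By $G_t$ we denote a vector with law $\mathcal N(0,tH)$. All auxiliary random vectors are independent of each other and of $W$ and $Z$.

Let $K$ be the convex hull of the ellipsoid $\{Nz;\ |z|\le1\}$ and the points $\pm|v_i|^{1/8}e_i$. Let $\|\cdot\|$ be the norm with unit ball $K$. Then
\[
|z|\le\|z\|\le|N^{-1}z|,\qquad\|e_i\|\le|v_i|^{-1/8},\qquad|Np|\le h_K(p).
\]

\begin{definition}
For $0<\eta\le2$, let $\mathscr G(\eta)$ consist of all functions $g=1/U$, where $U\colon\R^d\to[1,\infty)$, the function $U(x)+\frac\eta2|Nx|^2$ is convex, and $|\sqrt{U(x)}-\sqrt{U(y)}|\le\sqrt\eta\,\|x-y\|$. Call $g$ \emph{regular} if $\nabla U$ exists and is Lipschitzian.
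\end{definition}

These classes are invariant under translations. A regular $g$ has bounded first derivatives and, almost everywhere, bounded second derivatives.

\begin{lemma}\label{lm:supp}
Let $g\in\mathscr G(\eta)$ and $x\in\R^d$. There is a vector $p$ with $|Np|^2\le4\eta U(x)$, equal to $\nabla U(x)$ when the latter exists, such that
\[
D(z):=U(x+z)-U(x)-\ip pz+\tfrac\eta2|Nz|^2
\]
is convex and non-negative. For all $z$,
\begin{equation}\label{eq:supp}
\frac{D(z)}{2U(x)U(x+z)}\le g(x)-g(x+z)-g(x)^2\ip pz+9g(x)^2\ip pz^2+\eta|Nz|^2 .
\end{equation}
Consequently, if $\zeta$ is centered and $\Var(\zeta)\preceq\lambda H$, then
\begin{equation}\label{eq:noise}
\E g(x+\zeta)\le g(x)+37\eta\lambda\delta^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $p$ be a subgradient of $z\mapsto U(x+z)+\frac\eta2|Nz|^2$ at zero. The Lipschitz condition gives $h_K(p)\le2\sqrt{\eta U(x)}$, hence the bound on $|Np|$.

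Write $a=U(x)$, $b=U(x+z)$, $\ell=\ip pz$, $k=\frac\eta2|Nz|^2$ and $\Xi=1/a-1/b-\ell/a^2$. Since $b-a=\ell+D-k$,
\[
\frac D{ab}=\Xi+\frac k{ab}+\frac{\ell(\ell+D-k)}{a^2b}.
\]
If $|\ell|\le a/2$, this gives $D/(2ab)\le\Xi+\frac32k+\ell^2/a^2$. If $|\ell|>a/2$, then $1+|\ell|/a\le6\ell^2/a^2$. Hence $D/(ab)=(b-a-\ell+k)/(ab)\le6\ell^2/a^2+k$ and $\Xi\ge-6\ell^2/a^2$. In both cases, \eqref{eq:supp} follows. Taking expectations at $z=\zeta$ gives \eqref{eq:noise}.
\end{proof}

For regular $g\in\mathscr G(\eta)$, we have $\nabla^2g=-g^2\nabla^2U+2g^3\nabla U\nabla U^T$ almost everywhere. Define
\[
Q:=g^2(\nabla^2U+2\eta B)+2g^3\nabla U\nabla U^T,\qquad Q_i:=\ip{Qv_i}{v_i}.
\]
Then $Q-\nabla^2g=2g^2(\nabla^2U+\eta B)$ and $Q+\nabla^2g=2\eta g^2B+4g^3\nabla U\nabla U^T$. Therefore
\begin{equation}\label{eq:Q}
\pm\nabla^2g\preceq Q,\qquad\ip HQ\le-\ip H{\nabla^2g}+18\eta\delta^2 .
\end{equation}
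The next two lemmas dominate weighted second derivatives by the generator of a Gaussian noise and of a jump noise, respectively.

\begin{lemma}\label{lm:trunc}
Let $g\in\mathscr G(\eta)$ be regular and let $Y=Y_0+\sqrt sZ_0$, where $s>0$ and $Z_0$ is standard normal and independent of $(Y_0,\omega_1,\dots,\omega_n)$. Then for all $T>0$,
\[
\Bigl|\sum_i|v_i|^2\E\,\omega_i\partial_i^2g(Y)\Bigr|\le-T\,\E\ip H{\nabla^2g(Y)}+18T\eta\delta^2+\frac{2\delta^2}s\max_i\bigl\|\omega_i\one(|\omega_i|>T)\bigr\|_{L^2}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Q}, the weights $\omega_i\one(|\omega_i|\le T)$ contribute at most the first two terms. Let $\omega_i':=\omega_i\one(|\omega_i|>T)$ and $\Sigma:=\sum_i\omega_i'|v_i|^2v_iv_i^T$. Integration by parts in $Z_0$ gives
\[
|\E\ip\Sigma{\nabla^2g(Y)}|=s^{-1}\bigl|\E\,g(Y)\ip\Sigma{Z_0Z_0^T-I}\bigr|\le\sqrt2\,s^{-1}(\E|\Sigma|^2)^{1/2}.
\]
Finally, $\E|\Sigma|^2=\sum_{i,j}|v_i|^2|v_j|^2\ip{v_i}{v_j}^2\E\omega_i'\omega_j'\le\delta^4\max_i\E\omega_i'^2$.
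\end{proof}

Put $\varpi(\theta):=e^{-\theta^2/8}/|\theta|$, so that $\int\theta^2\varpi(\theta)\dd\theta=8$. For $0<s\le1$, define
\begin{align*}
\mathscr J_{i,s}g(y)&:=\frac{|v_i|^2}s\int_\R\bigl[g(y+\sqrt s\,\theta e_i)-g(y)\bigr]\varpi(\theta)\dd\theta,\\
\mathscr R_{i,s}&:=-\mathscr J_{i,s}g+73\bigl(g^2(\partial_iU)^2+\eta|Nv_i|^2\bigr).
\end{align*}

\begin{lemma}\label{lm:jump}
Let $g\in\mathscr G(\eta)$ be regular and put $J:=1+\sqrt s\,|v_i|^{-1/8}$. Then $\mathscr R_{i,s}\ge0$ and, for almost all $y$,
\[
\int_\R Q_i(y+\sqrt s\,\theta e_i)\phi_1(\theta)\dd\theta\le CJ^7\mathscr R_{i,s}(y).
\]
\end{lemma}

\begin{proof}
Let $w(\theta):=U(y+\sqrt s\,\theta e_i)$, $a:=w(0)$, $k:=\eta s|Ne_i|^2\le2$ and $m:=w'(0)^2/a^2+k$. The function $D(\theta):=w(\theta)-a-w'(0)\theta+k\theta^2/2$ is convex and non-negative, and vanishes at zero. Integrating \eqref{eq:supp} against $\varpi$, we find that
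\begin{equation}\label{eq:R}
\frac s{|v_i|^2}\mathscr R_{i,s}(y)\ge\int\frac D{2aw}\,\varpi\dd\theta+m\ge0 .
\end{equation}
The Lipschitz condition gives $|w'|\le3Jw$, and shows that both $w/a$ and $a/w$ are at most $2J^2(1+|\theta|)^2$. From $w'=D'+w'(0)-k\theta$, we get $w'^2\le2|w'||D'|+(w'(0)-k\theta)^2$. Hence
\[
\frac s{|v_i|^2}Q_i(y+\sqrt s\,\theta e_i)=\frac{D''+k}{w^2}+\frac{2w'^2}{w^3}\le CJ^5(1+|\theta|)^4\Bigl(\frac{D''+|D'|}{a^2}+m\Bigr).
\]
Now use $(1+|\theta|)^4\phi_1(\theta)\le Ce^{-\theta^2/4}$. Since $|D'|=\operatorname{sgn}(\theta)D'$, integration by parts yields
\[
\int\frac{D''+|D'|}{a^2}e^{-\theta^2/4}\dd\theta\le C\int\frac D{a^2}(1+\theta^2)e^{-\theta^2/4}\dd\theta\le CJ^2\int\frac D{2aw}\,\varpi\dd\theta .
\]
Comparison with \eqref{eq:R} finishes the proof.
\end{proof}

We now introduce the interpolation. For $0\le t\le1$, let
\[
b_i:=\frac1{1-|v_i|^2},\qquad a_i:=\min\{1,b_i(1-t)\}^{1/2},\qquad W_t:=\sum_ia_i\varepsilon_iv_i+\sqrt t\,Z .
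\]
Thus $W_0=W$ and $W_1=Z$. The $i$-th summand starts to shrink only at time $|v_i|^2$, and we call $i$ \emph{active} if $|v_i|^2<t$. Put $r_i:=\min\{1,|v_i|^2/t\}$ and observe that
\begin{equation}\label{eq:ri}
\int_0^1r_i^{3/2}\dd t\le3|v_i|^2 .
\end{equation}

\begin{lemma}\label{lm:der}
There is an absolute constant $C_1$ with the following property. For $\lambda\ge1$, let
\[
\mathscr L_t:=\tfrac12\lambda t^{-3/4}\ip H{\nabla^2}+C_1\sum_ir_i^{3/2}\mathscr J_{i,t/100},\qquad H_t:=146\,C_1\sum_ir_i^{3/2}v_iv_i^T .
\]
Then for every regular $g\in\mathscr G(\eta)$ and every $t\in(0,1)$ different from all $|v_i|^2$,
\[
\Bigl|\frac{\mathrm d}{\mathrm dt}\E g(W_t)\Bigr|\le\E\Bigl[\bigl(-\mathscr L_tg+\tfrac12g^2\ip{H_t\nabla U}{\nabla U}\bigr)(W_t)\Bigr]+\eta\ip B{H_t}+C\delta^2\bigl(\eta\lambda t^{-3/4}+\lambda^{-1}\bigr).
\]
\end{lemma}

\begin{proof}
Derivatives of $g$ of order above two are understood to be taken after averaging over $Z$. Let $\vartheta_j$ be independent variables with density $\frac34(1-x^2)$ on $[-1,1]$, and put $y_j:=a_j(\vartheta_j-\varepsilon_j)$. The trapezoidal rule with remainder gives, for smooth $f$,
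\begin{equation}\label{eq:trap}
\E\,\partial_jf(W_t)=a_j^{-1}\E\,\varepsilon_jf(W_t)+\tfrac13a_j^2\,\E\,\partial_j^3f(W_t+y_jv_j).
\end{equation}
The same holds with $W_t+y_iv_i$, $i\ne j$, in place of $W_t$. The Laplacian equals $\sum_i\partial_i^2$, and $2\,\mathrm da_i/\mathrm dt=-b_i/a_i$ for active $i$. Applying \eqref{eq:trap} to $f=\partial_ig$, we obtain
\begin{equation}\label{eq:der1}
2\frac{\mathrm d}{\mathrm dt}\E g(W_t)=\sum_{i\text{ inactive}}\E\,\partial_i^2g(W_t)+\sum_{i\text{ active}}b_i\,\E\bigl[-|v_i|^2\partial_i^2g(W_t)+\tfrac13a_i^2\partial_i^4g(W_t+y_iv_i)\bigr].
\end{equation}

A direct estimate of the fourth derivatives would lose a logarithm. For $t\le1/2$, we therefore integrate by parts once more, using the other summands; a step of this kind is also used in \cite{Ling}. Let $P_{ij}:=\ip{v_i}{v_j}$, so that $\partial_i=b_i\sum_{j\ne i}P_{ij}\partial_j$. Applying \eqref{eq:trap} for each active $j\ne i$, we get
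\begin{equation}\label{eq:der2}
\begin{split}
b_i^{-1}\E\,\partial_i^4g(W_t+y_iv_i)={}&\E\,S_i\partial_i^3g(W_t+y_iv_i)+\sum_{j\text{ inactive}}P_{ij}\E\,\partial_i^3\partial_jg(W_t+y_iv_i)\\
&+\sum_{j\ne i\text{ active}}\tfrac13a_j^2P_{ij}\E\,\partial_i^3\partial_j^3g(W_t+y_iv_i+y_jv_j),
\end{split}
\end{equation}
where $S_i:=\sum_{j\ne i\text{ active}}P_{ij}\varepsilon_j/a_j$. Since $a_j^2\ge1/2$ and $\sum_jP_{ij}^2=|v_i|^2$, Khinchine's inequality gives $\|S_i\|_{L^{28}}\le C|v_i|$.

Next, we move the shifts and all but two derivatives to the Gaussian density. Put $s:=t/100$ and write $\sqrt tZ=\sqrt sZ_1+\sqrt sZ_2+\sqrt{t-2s}\,Z_3$ with independent standard normal vectors. Let $\Lambda_{i,k}(z)$ be the $k$-th derivative of
\[
y\longmapsto\exp\bigl(y\ip{v_i}z/\sqrt s-y^2|v_i|^2/(2s)\bigr)
\]
at $y=y_i$. Given all $\varepsilon_j$ and $\vartheta_j$, a shift by $y_iv_i$ together with $\partial_i^k$ can be replaced under the expectation by the factor $\Lambda_{i,k}(Z_1)$, or by the factor $\Lambda_{i,k}(Z_2)$. For active $i$, we have $|v_i|^2/s=100r_i\le100$ and $|y_i|\le2$. Hence $|\Lambda_{i,k}(z)|\le Cr_i^{k/2}e^{C|\ip{e_i}z|}$ for $k=1,2$.

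In this way, \eqref{eq:der1} and \eqref{eq:der2} become
\begin{equation}\label{eq:der3}
2\frac{\mathrm d}{\mathrm dt}\E g(W_t)=\sum_i|v_i|^2\E\,\omega_i\partial_i^2g(W_t)+\sum_{i\text{ inactive}}\E\,\partial_i^2g(W_t)+\sum_{i\ne j}P_{ij}\E\,\alpha_i\alpha_j'\,\partial_i\partial_jg(W_t).
\end{equation}
For inactive $i$, here $\omega_i=\alpha_i=0$ and $\alpha_i'=1$. For active $i$ and $t\le1/2$,
\[
\omega_i=-b_i+\frac{a_i^2b_i^2S_i\Lambda_{i,1}(Z_1)}{3|v_i|^2},\qquad\alpha_i=\tfrac13a_i^2b_i^2\Lambda_{i,2}(Z_1),\qquad\alpha_i'=\tfrac13a_i^2\Lambda_{i,2}(Z_2).
\]
For $t>1/2$, all indices are active and we use only \eqref{eq:der1}, taking $\omega_i=-b_i+a_i^2b_i\Lambda_{i,2}(Z_1)/(3|v_i|^2)$ and $\alpha_i=\alpha_i'=0$. In all cases,
\[
\|\omega_i\|_{L^{14}}\le Ct^{-1/2},\qquad|\alpha_i|\le Cr_ie^{C|\ip{e_i}{Z_1}|},\qquad|\alpha_i'|\le Cr_ie^{C|\ip{e_i}{Z_2}|}.
\]

To the first sum in \eqref{eq:der3}, apply Lemma~\ref{lm:trunc} with $Z_0=Z_2$ and $T=\lambda t^{-3/4}$. Since $\|\omega_i\one(|\omega_i|>T)\|_{L^2}\le T^{-6}\|\omega_i\|_{L^{14}}^7\le Ct/\lambda$, the last term in that lemma is at most $C\delta^2/\lambda$.

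The matrix $P$ is an orthogonal projection, so its off-diagonal part has operator norm at most one. Therefore, for every positive-semidefinite $M$,
\[
\Bigl|\sum_{i\ne j}P_{ij}\alpha_i\alpha_j'\ip{Mv_i}{v_j}\Bigr|\le\frac12\sum_i(\alpha_i^2+\alpha_i'^2)\ip{Mv_i}{v_i}.
\]
Use this with $M=(Q\pm\nabla^2g)/2$. Observe also that $e^{C|x|}\phi_1(x)$ is dominated by a multiple of $\phi_1*\phi_1$, and that $r_i=1$ for inactive $i$. It follows that the last two sums in \eqref{eq:der3} are bounded in absolute value by
\[
C\sum_ir_i^2\int_\R\E\,Q_i(W_t+\sqrt s\,\theta e_i)\phi_1(\theta)\dd\theta\le2C_1\sum_ir_i^{3/2}\,\E\,\mathscr R_{i,s}(W_t),
\]
where $C_1$ is absolute. Here we used Lemma~\ref{lm:jump} and $r_i^{1/2}(\sqrt s\,|v_i|^{-1/8})^7\le t^3|v_i|^{1/8}\le1$. Adding the two estimates and dividing by two gives the result.
\end{proof}

\begin{proposition}\label{pr:comp}
There is a centered random vector $\chi$ such that for every $\lambda\ge1$, the vector $\zeta_\lambda:=\chi+G_{4\lambda}$ has the following properties.
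\begin{enumerate}
\item[(1)] $\Var(\zeta_\lambda)\preceq C\lambda H$, and $2\zeta_\lambda$ is distributed as the sum of $\zeta_\lambda$ and an independent centered vector.
\item[(2)] For $0<\eta\le1$ and $g\in\mathscr G(\eta)$, with $\epsilon:=\delta^2(\eta\lambda+\lambda^{-1})$,
\[
\E g(W+\zeta_\lambda)\le\E g(Z)+C\epsilon,\qquad\E g(W+2\zeta_\lambda)\ge\E g(Z+G_{22\lambda})-C\epsilon .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Define symmetric measures $\Pi_i$ on $\R$ by
\[
\int f\dd\Pi_i:=C_1\int_0^1r_i^{3/2}\,\frac{100|v_i|^2}t\int_\R f\bigl(\sqrt t\,\theta/10\bigr)\varpi(\theta)\dd\theta\dd t .
\]
By \eqref{eq:ri} and since $12/100<1/8$,
\begin{equation}\label{eq:Levy}
\int x^2e^{12x^2}\,\Pi_i(\mathrm dx)\le C|v_i|^4 .
\end{equation}
Hence there is a process $(Y_t)_{0\le t\le1}$ with independent symmetric increments, $Y_0=0$ and generator $\mathscr L_t$. We have $Y_1=\chi+G_{4\lambda}$, where $\chi=\sum_i\chi_ie_i$ and the $\chi_i$ are independent with L\'evy measures $\Pi_i$. The law of $\chi$ does not depend on $\lambda$. Since $H=\sum_i|v_i|^4e_ie_i^T$, \eqref{eq:Levy} gives the variance bound. Since $\frac12\varpi(\theta/2)\ge\varpi(\theta)$, the L\'evy measure of $2\chi$ dominates that of $\chi$. This proves (1).

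To prove (2), we cancel the gradient term in Lemma~\ref{lm:der} by a time-dependent Moreau envelope. For a matrix $M$ with $H\preceq M\preceq C_2H$, where $C_2:=1+438C_1$, let
\[
U_M(x):=\min_y\bigl[U(y)+\tfrac12\ip{M^{-1}(y-x)}{y-x}\bigr],\qquad g_M:=1/U_M .
\]
We may assume that $C_2\delta^2\le1/4$. Then the quadratic form $\eta|Nx|^2+\frac12\ip{M^{-1}(y-x)}{y-x}-\frac\eta2|Ny|^2$ is non-negative, so $U_M(x)+\eta|Nx|^2$ is convex. Also, $U_M(x)-\frac12\ip{M^{-1}x}x$ is concave, so $\nabla U_M$ exists and is Lipschitzian. As an infimum of functions $\sqrt{U(\cdot+z)+\text{const}}$, the function $\sqrt{U_M}$ satisfies the same Lipschitz condition as $\sqrt U$. Thus $g_M$ is a regular element of $\mathscr G(2\eta)$.

From $U(x+z)\ge U(x)-2\sqrt{\eta U(x)}\,|N^{-1}z|$, we get $U_M\ge(1-2C_2\eta\delta^2)U$. Therefore
\begin{equation}\label{eq:Moreau}
g\le g_M\le g+C\eta\delta^2 .
\end{equation}
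The minimizer is unique and equals $y=x-M\nabla U_M(x)$. So, if $M$ depends on a parameter $t$, then
\begin{equation}\label{eq:HJ}
\frac{\partial}{\partial t}g_M=\tfrac12g_M^2\ip{\dot M\nabla U_M}{\nabla U_M}.
\end{equation}

Take $M_t:=H+\int_0^tH_r\dd r$, which is admissible by \eqref{eq:ri}, and let $F(t):=\E g_{M_t}(W_t+Y_1-Y_t)$. This function is continuous on $[0,1]$. Owing to the Gaussian component of $W_t$, it is continuously differentiable outside a finite set. Apply Lemma~\ref{lm:der} to the translates of $g_{M_t}$. The noise contributes $-\mathscr L_tg_{M_t}$ to the derivative, and the envelope contributes \eqref{eq:HJ} with $\dot M=H_t$. Hence
\[
F'(t)\ge-2\eta\ip B{H_t}-C\delta^2(\eta\lambda t^{-3/4}+\lambda^{-1}).
\]
By \eqref{eq:ri}, $F(0)\le F(1)+C\epsilon$. Together with \eqref{eq:Moreau}, this is the first inequality in (2). The same argument with $M_t:=H+\int_t^1H_r\dd r$ and $F(t):=\E g_{M_t}(W_t+Y_t)$ bounds $F'$ from above and gives $\E g(Z+\zeta_\lambda)\le\E g(W)+C\epsilon$. Applying this to translates of $g$, with an independent copy $\chi'$ of $\chi$, we obtain
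\begin{equation}\label{eq:fwd}
\E g(Z+\chi+2\chi'+G_{20\lambda})\le\E g(W+2\zeta_\lambda)+C\epsilon .
\end{equation}

It remains to replace $\chi+2\chi'$ by $G_{2\lambda}$. Let $(\chi_t^*)$ be the L\'evy process with $\chi_1^*=\chi+2\chi'$, and let $\Pi_i^*$ be its L\'evy measure in direction $e_i$, that is, the sum of $\Pi_i$ and its image under doubling. Put $V_t:=Z+\chi_t^*+G_{(22-2t)\lambda}$ and write $Z=(Z_1+Z_2)/\sqrt2$. Taylor's formula and a shift of $Z_1$ give
\[
\frac{\mathrm d}{\mathrm dt}\E g_H(V_t)=\sum_i|v_i|^2\E\,\omega_i\partial_i^2g_H(V_t)-\lambda\E\ip H{\nabla^2g_H(V_t)},
\]
where
\[
\omega_i:=|v_i|^{-4}\int x^2\int_0^1(1-r)\exp\bigl(\sqrt2\,rx\ip{e_i}{Z_1}-r^2x^2\bigr)\dd r\,\Pi_i^*(\mathrm dx).
\]
The $L^4$ norm of the exponential is at most $e^{3x^2}$, so $\|\omega_i\|_{L^4}\le C$ by \eqref{eq:Levy}. By Lemma~\ref{lm:trunc} with $T=\lambda$ and $s=1/2$, the derivative is at least $-C\epsilon$. Integrating, and using \eqref{eq:Moreau} and \eqref{eq:fwd}, we obtain the second inequality in (2).
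\end{proof}

We turn to the test functions. For a convex body $A$, define its signed distance function and its parallel sets by
\[
\rho_A(x):=\max_{h_K(p)=1}\bigl(\ip px-h_A(p)\bigr),\qquad A^r:=\{x;\ \rho_A(x)\le r\}.
\]
The function $\rho_A$ is convex and non-expansive with respect to $\|\cdot\|$. Its positive part $\rho_A^+$ is the $\|\cdot\|$-distance to $A$, and $h_K(\nabla\rho_A)=1$ almost everywhere. By \eqref{eq:per3} and \eqref{eq:per1}, every convex body $A'$ satisfies
\[
\int h_K(\nu)\dd\sigma_{A'}\le\sqrt3+\E\max_i|v_i|^{1/8}|\ip{e_i}Z|\le\sqrt3+C\Bigl(\sum_i|v_i|^8\Bigr)^{1/64}\le C .
\]
The coarea formula now yields
\begin{equation}\label{eq:shell}
\gamma(A^b)-\gamma(A^a)\le C(b-a)\qquad\text{for all }a<b .
\end{equation}

Near a sharp corner of $A$, the noise can carry a point to a large distance from $A$. To control this effect at all scales simultaneously, we let the distance be shortened by a contraction in the direction $-Bx$.

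\begin{lemma}\label{lm:u}
For a convex body $A$, let
\[
u(x):=\min_{\tau\ge0}\bigl[\rho_A^+(x-\tau Bx)+\tau+\tau^2/2\bigr],\qquad g_R:=\frac1{1+u/R}\quad(R\ge1).
\]
Then $u\ge0$, $u=0$ on $A$, and:
\begin{enumerate}
\item[(1)] $g_R\in\mathscr G(1/R)$;
\item[(2)] $\E g_R(Z)-\E g_R(Z+G_t)\le C\delta^2R^{-1/2}(1+t)^{5/2}$ for all $t\ge0$;
\item[(3)] $\gamma\{u\le r\}\le\gamma(A)+Cr$ for $0<r\le1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\rho_A^+(y)=\max_{h_K(p)\le1}(\ip py-h_A(p))$. For such $p$, $|Np|\le1$, so the form $\frac12\tau^2-\tau\ip{Np}{Nx}+\frac12|Nx|^2$ is non-negative. Thus the bracket defining $u$, increased by $\frac12|Nx|^2$, is jointly convex in $(x,\tau)$. Consequently, $u(x)+\frac12|Nx|^2$ is convex. Since $\|Bz\|\le|Nz|\le\|z\|$, the bracket is $(1+\tau)$-Lipschitzian in $x$. After adding one, it is at least $(1+\tau)^2/2$. Hence $\sqrt{R+u}$ is non-expansive for $R\ge1$, which proves (1).

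Let $u$ be differentiable at $x$, and let $\tau$ be a minimizer there. Estimate $u(x+\epsilon Bx)$ using the parameter $\tau+\epsilon$. Since $(I-(\tau+\epsilon)B)(I+\epsilon B)=I-\tau B-\epsilon(\tau+\epsilon)B^2$, letting $\epsilon\downarrow0$ gives
\[
\ip{\nabla u(x)}{Bx}\le\tau|N^3x|+1+\tau\le\sqrt{2(1+u(x))}\,\bigl(1+|N^3x|\bigr).
\]
Moreover, $|N\nabla u|\le2\sqrt{1+u}$ and $g_R^2\sqrt{1+u}\le\sqrt R$. With $Y:=(I+tH)^{1/2}Z$, it follows that
\begin{align*}
-\frac{\mathrm d}{\mathrm dt}\E g_R(Y)&=\frac{\delta^2}{2R}\,\E\Bigl[g_R(Y)^2\bigl\langle\nabla u(Y),\,BY-t\delta^2B^2(I+tH)^{-1}Y\bigr\rangle\Bigr]\\
&\le C\delta^2R^{-1/2}(1+t)\,\E\bigl(1+|N^3Y|\bigr).
\end{align*}
As $\E|N^3Y|^2\le(1+t)\tr B^3\le1+t$, integration proves (2).

If $u(x)\le r$, then $x-\tau Bx\in A^r$ for some $\tau\in[0,r]$. So either $x\in A^r$, or $x$ lies on the boundary of $A_\tau:=(I-\tau B)^{-1}A^r$ for some $\tau\in[0,r]$. This boundary moves with velocity $B(I-\tau B)^{-1}x$. By the area formula and \eqref{eq:per2}, the set which it sweeps has Gaussian measure at most
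\[
\int_0^r\int\bigl|\ip{B(I-\tau B)^{-1}x}{\nu(x)}\bigr|\dd\sigma_{A_\tau}(x)\dd\tau\le6r .
\]
Together with \eqref{eq:shell}, this proves (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rad}]
It suffices to consider convex bodies $A$. Indeed, the measure of a convex Borel set is the supremum of the measures of its compact convex subsets, and each of these is a decreasing intersection of convex bodies. Let $u$ and $g_R$ be as in Lemma~\ref{lm:u}.

\emph{Step 1: the noise does not move the points of $A$ far.} For $R\ge1$, write $\zeta^R:=\zeta_\lambda$ with $\lambda=R^{1/8}$, and put $\epsilon_R:=\delta^2R^{-1/8}$. Define
\[
f_R(x):=\E g_R(x+\zeta^R)-\E g_R(x+2\zeta^R).
\]
Proposition~\ref{pr:comp}(2) and Lemma~\ref{lm:u}(2) give $\E f_R(W)\le C\epsilon_R$. Proposition~\ref{pr:comp}(1) and \eqref{eq:noise} give $f_R\ge-C\epsilon_R$ everywhere. Therefore
\begin{equation}\label{eq:loc}
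\E\bigl[\one_A(W)f_R(W)\bigr]\le C\epsilon_R .
\end{equation}
For $x\in A$, convexity of $u+\frac12|N\cdot|^2$ gives $u(x+z)\le\frac12u(x+2z)+\frac12|Nz|^2$, whence
\begin{equation}\label{eq:half}
g_{2R}(x+2z)\le g_R(x+z)+|Nz|^2/(2R).
\end{equation}
Let $p_R:=\E[\one_A(W)g_R(W+\zeta^R)]$. We apply \eqref{eq:loc}, \eqref{eq:half} and \eqref{eq:noise} in turn, noting that $\zeta^{2R}$ is distributed as $\zeta^R$ plus an independent Gaussian vector:
\begin{align*}
p_{2R}&\le\E\bigl[\one_A(W)g_{2R}(W+2\zeta^{2R})\bigr]+C\epsilon_R\\
&\le\E\bigl[\one_A(W)g_R(W+\zeta^{2R})\bigr]+C\epsilon_R\le p_R+C\epsilon_R .
\end{align*}
For $x\in A$, we have $u(x+z)\le\|z\|$. Since $\E\|\zeta^R\|/R\to0$, it follows that $p_R\to\PP(W\in A)$ as $R\to\infty$. Summing over $R=1,2,4,\dots$, we conclude that
\begin{equation}\label{eq:corner}
\E\bigl[\one_A(W)\bigl(1-g_1(W+\zeta_1)\bigr)\bigr]\le C\delta^2 .
\end{equation}

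\emph{Step 2: the upper bound.} By Pinsker's inequality, the total variation distance between $Z$ and $Z+G_{22}$ is at most $C\delta^2$. Hence Proposition~\ref{pr:comp} and \eqref{eq:noise} give $|\E g(W+\zeta_1)-\E g(Z)|\le C\delta^2$ for all $g\in\mathscr G(1)$. For $y\ge0$, put
\[
\psi(y):=\frac{1+\delta}\delta\Bigl(\frac1{1+y}-\frac1{1+\max\{y,\delta\}}\Bigr).
\]
Then $\psi(0)=1$, $0\le\psi\le\one_{[0,\delta]}$ and $\psi(y)\ge1-\frac2\delta\bigl(1-\frac1{1+y}\bigr)$. If $f\ge0$ and $1/(1+f)\in\mathscr G(1)$, then also $1/(1+\max\{f,\delta\})\in\mathscr G(1)$. For such $f$, therefore,
\begin{equation}\label{eq:psi}
\bigl|\E\psi(f(W+\zeta_1))-\E\psi(f(Z))\bigr|\le C\delta .
\end{equation}
Using \eqref{eq:corner}, then \eqref{eq:psi} with $f=u$, and then Lemma~\ref{lm:u}(3), we obtain
\begin{equation}\label{eq:upper}
\PP(W\in A)\le\E\psi(u(W+\zeta_1))+C\delta\le\gamma\{u\le\delta\}+C\delta\le\gamma(A)+C\delta .
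\end{equation}

\emph{Step 3: the lower bound.} Let $\Var(\zeta_1)\preceq C_3H$ and $r:=\sqrt{2C_3}\,\delta$. Apply \eqref{eq:psi} to the $\|\cdot\|$-distance from $A^{-r-\delta}$. Together with \eqref{eq:shell}, this gives
\begin{equation}\label{eq:inner}
\PP(W+\zeta_1\in A^{-r})\ge\gamma(A^{-r-\delta})-C\delta\ge\gamma(A)-C\delta ,
\end{equation}
the first inequality being trivial if $A^{-r-\delta}$ is empty. For $x\notin A$, let $p$ be a maximizer in the definition of $\rho_A(x)$. Then $\rho_A(x+\zeta_1)\ge\rho_A(x)+\ip p{\zeta_1}$ and $\E\ip p{\zeta_1}^2\le r^2/2$. Chebyshev's inequality gives $\PP(x+\zeta_1\in A^{-r})\le\frac12(1+\rho_A(x)/r)^{-2}$. Thus, for all $x\in\R^d$,
\[
\PP(x+\zeta_1\in A^{-r})\le\frac12\one_A(x)+\int_0^\infty\frac{\one(x\in A^{ry})}{(1+y)^3}\dd y .
\]
Take the expectation at $x=W$, and apply \eqref{eq:upper} and \eqref{eq:shell} to the bodies $A^{ry}$. The result is
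\[
\PP(W+\zeta_1\in A^{-r})\le\tfrac12\PP(W\in A)+\tfrac12\gamma(A)+C\delta .
\]
Comparison with \eqref{eq:inner} shows that $\PP(W\in A)\ge\gamma(A)-C\delta$.
\end{proof}

\section{Derivation of the bound for general summands}\label{sc:gen}

Here we prove Theorem~\ref{th:gen}. The passage to Rademacher sums, by swapping summands with independent copies, is taken from Zhilova~\cite{Zh}. It supplies a Gaussian component, in whose presence the following estimate applies.

\begin{lemma}\label{lm:smooth}
Let $X_i$ be independent and centered, with sum $W$ and $\Var(W)\preceq I$. Suppose that \eqref{eq:Orl} holds with $\delta\le1$. Let $G$ be centered Gaussian with $\Var(G)=\Var(W)$, and let $W$, $G$ and $Z$ be independent. Then the total variation distance between $W+Z/\sqrt8$ and $G+Z/\sqrt8$ is at most $C(|\kappa|+\delta)$.
\end{lemma}

\begin{proof}
For a measurable $f$ with $|f|\le1$, let $F(x):=\E f(x+Z/\sqrt8)$. Integration by parts and orthogonality of the Hermite polynomials give $|\nabla^kF|\le8^{k/2}\sqrt{k!}$ in the Frobenius norm; compare \cite{FK}.

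Put $a:=\sqrt{1-t}$ and $W_t:=aW+\sqrt t\,G$. Let $X_i'$ and $X_i''$ be independent copies of $X_i$, and let $\theta$ be uniform on $[0,1]$. Taylor expansion about $W_t-aX_i$, as in \cite[Lemma 2.4]{Rai}, gives
\[
\frac{\mathrm d}{\mathrm dt}\E F(W_t)=\frac a2\sum_i\E\ip{\nabla^3F(W_t+y_i)}{T_i},
\]
where $y_i:=a(\theta X_i'-X_i)$ and $T_i:=X_i'\otimes\bigl(X_i''^{\otimes2}-(1-\theta)X_i'^{\otimes2}\bigr)$. The tensors $T_i$ are independent of $W_t$, and $\sum_i\E T_i=-\kappa/2$. So the sum with the shifts $y_i$ omitted is at most $C|\kappa|$ in absolute value.

To estimate the effect of the shifts, let $m_i:=\max\{|X_i|,|X_i'|,|X_i''|\}$. By \eqref{eq:Orl},
\[
\sum_i\E m_i^3\one(m_i>\delta)\le3\delta,\qquad\sum_i\E m_i^6\one(m_i\le\delta)\le3\delta^4 .
\]
The events $\{m_i>\delta\}$ therefore contribute at most $C\delta$. On $\{m_i\le\delta\}$, expand $\nabla^3F(W_t+y_i)$ to second order in $y_i$. The remainders contribute at most $C\delta^4$. Up to a factor $1/k!$, the term of order $k\in\{1,2\}$ is
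\[
\E\Bigl\langle\nabla^{3+k}F(W_t),\ \sum_i\E\bigl[T_i\otimes y_i^{\otimes k}\one(m_i\le\delta)\bigm|X_1,\dots,X_n\bigr]\Bigr\rangle .
\]
The tensor inside the conditional expectation has the form $X_i'\otimes R_i$ with $|R_i|\le Cm_i^3\one(m_i\le\delta)$. A conditional application of \eqref{eq:Bessel} bounds this term by $C\delta^2$. It remains to integrate over $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gen}]
We may assume that $\delta$ is below a small absolute constant. Take independent copies $X_i'$ and put
\[
D_i:=\tfrac12(X_i-X_i'),\qquad V_i:=D_i\one(|D_i|\le16\delta),\qquad U_i:=X_i-V_i .
\]
The event $\{|D_i|\le16\delta\}$ is invariant under the exchange of $X_i$ and $X_i'$. Hence, with independent uniform signs $\varepsilon_i$, the vector $U_i+\varepsilon_iV_i$ has the law of $X_i$. Since $|D_i|\le\max\{|X_i|,|X_i'|\}$, condition \eqref{eq:Orl} gives
\[
\sum_i\E|V_i|^6\le C\delta^4,\qquad\sum_i\E|D_i|^2\one(|D_i|>16\delta)\le\tfrac18 .
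\]
As $\sum_i\E D_iD_i^T=\frac12I$, we get $\frac38I\preceq\sum_i\E V_iV_i^T\preceq\frac12I$.

Assign each index independently and uniformly to one of two blocks $\mathscr I_1$ and $\mathscr I_2$. Let $\Gamma_k:=\sum_{i\in\mathscr I_k}V_iV_i^T$ and $\kappa_k:=\sum_{i\in\mathscr I_k}\E X_i^{\otimes3}$. Then $\E\Gamma_k\succeq\frac3{16}I$, and $\Gamma_k-\E\Gamma_k$ is a sum of independent centered symmetric matrices $M_i$ with $\E M_i^2\preceq\E|V_i|^2V_iV_i^T$. Using $\tr(M_iM_jM_iM_j)\le\tr(M_i^2M_j^2)$ and then \eqref{eq:Bessel}, we find that
\[
\E\tr(\Gamma_k-\E\Gamma_k)^4\le3\Bigl|\sum_i\E M_i^2\Bigr|^2+\sum_i\E\tr M_i^4\le3\sum_i\E|V_i|^6+16\sum_i\E|V_i|^8\le C\delta^4 .
\]
Thus $\Gamma_k\succeq I/8$ except with probability $C\delta^4$. Furthermore, splitting at $|X_i|=\delta$,
\[
\E|\kappa_k-\kappa/2|^2\le\sum_i(\E|X_i|^3)^2\le2\delta^4+2\delta^2 .
\]
We can therefore fix a partition such that, for $k=1,2$,
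\[
\PP(\Gamma_k\succeq I/8)\ge1-C\delta\ge\tfrac12,\qquad|\kappa_k|\le|\kappa|+C\delta .
\]

Let $\mu_k$ be the law of $\sum_{i\in\mathscr I_k}X_i$ and let $\gamma_k$ be the centered Gaussian law with the same covariance matrix. Put $\gamma_*:=\mathcal N(0,I/8)$. The covariance matrix of $\gamma_2$ dominates $2\E\Gamma_2\succeq I/8$, so $\gamma_*$ is a convolution factor of $\gamma_2$.

For a signed measure $\mu$, write $\|\mu\|_c:=\sup_A|\mu(A)|$, the supremum being over convex Borel sets. This quantity is invariant under invertible affine maps and does not increase under convolution with a probability measure. Condition on all pairs $(U_i,V_i)$. If $\Gamma_1\succeq I/8$, apply Theorem~\ref{th:rad} to the vectors $\Gamma_1^{-1/2}V_i$, $i\in\mathscr I_1$. It shows that the conditional law of $\sum_{i\in\mathscr I_1}(U_i+\varepsilon_iV_i)$ is within $C(\sum_i|V_i|^6)^{1/4}$ of $\mathcal N(\sum_{i\in\mathscr I_1}U_i,\Gamma_1)$, which has $\gamma_*$ as a factor. Averaging and using Jensen's inequality, we obtain a probability measure $\mu_*$ with $\|\mu_1-\mu_**\gamma_*\|_c\le C\delta$.

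Finally, $\mu_1*\mu_2-\gamma_1*\gamma_2=\mu_1*(\mu_2-\gamma_2)+\gamma_2*(\mu_1-\gamma_1)$, so that
\[
\Delta(W)\le2\|\mu_1-\mu_**\gamma_*\|_c+\|\gamma_**(\mu_2-\gamma_2)\|_c+\|\gamma_**(\mu_1-\gamma_1)\|_c .
\]
By Lemma~\ref{lm:smooth}, applied to each block, the right-hand side is at most $C(|\kappa|+\delta)$.
\end{proof}

\section{Derivation of the bounds on weighted Gaussian perimeters}\label{sc:perim}

We integrate the Gaussian density along rays leaving the body, as do Nazarov~\cite{Naz} and Rai\v c~\cite{Rai}. Here the rays are normal with respect to the metric given by $B^{-1}$.

\begin{proof}[Proof of Theorem~\ref{th:perim}]
The left-hand sides are integrals of continuous functions of $(x,\nu)$ against the surface measure. They are continuous in $A$ with respect to the Hausdorff metric, by weak continuity of support measures \cite[Theorem 4.2.1]{Sch}. We may thus assume that $\partial A$ is smooth and, by a further approximation, that $h_L$ is smooth away from the origin.

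Let $f$ be the Euclidean distance to $A$. Outside $A$, put $w:=\nabla h_L(\nabla f)$. Then $w$ takes values in $L$, $\operatorname{div}w=\tr(\nabla^2h_L(\nabla f)\,\nabla^2f)\ge0$, and $\ip w\nu=h_L(\nu)$ on $\partial A$. The divergence theorem gives
\[
\int h_L(\nu)\dd\sigma_A=\int_{\R^d\setminus A}\bigl(\ip xw-\operatorname{div}w\bigr)\dd\gamma\le\E h_L(Z),
\]
which is \eqref{eq:per1}.

For $x\in\partial A$, put $a:=\ip{Bx}\nu$ and $b:=|B\nu|$. Consider the map $(x,t)\mapsto x+tB\nu(x)$ on $\partial A\times(0,\infty)$. After the change of variables $y=B^{-1/2}x$, its rays are the outer normal rays of the convex body $B^{-1/2}A$. Hence the map is injective. Since the nearest-point projection is non-expansive, its Jacobian is at least its value $\ip{B\nu}\nu$ at $t=0$. Therefore
\begin{equation}\label{eq:rays}
1\ge\int\ip{B\nu}\nu\int_0^\infty e^{-ta-t^2b^2/2}\dd t\dd\sigma_A=\int\frac{\ip{B\nu}\nu}b\,R\Bigl(\frac ab\Bigr)\dd\sigma_A ,
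\end{equation}
where $R(y):=\int_0^\infty e^{-ty-t^2/2}\dd t$ is the Mills ratio. It satisfies $R(y)\ge y_-$ and $R(y)\ge1/(1+y_+)$. Since $b^2\le|B|\ip{B\nu}\nu$, \eqref{eq:rays} implies that
\[
\int a_-\dd\sigma_A\le|B|,\qquad\int\frac{\ip{B\nu}\nu}{b+a_+}\dd\sigma_A\le1 .
\]
By the divergence theorem,
\[
\int a\dd\sigma_A=\int_A\bigl(\tr B-\ip{Bx}x\bigr)\dd\gamma\le\tfrac12\E\bigl|\tr B-\ip{BZ}Z\bigr|\le|B| .
\]
Thus $\int a_+\dd\sigma_A\le2|B|$, and \eqref{eq:per2} follows. Moreover, \eqref{eq:per1} gives $\int b\dd\sigma_A\le\E|BZ|\le|B|$. By the Cauchy--Schwarz inequality,
\[
\Bigl(\int|B^{1/2}\nu|\dd\sigma_A\Bigr)^2\le\int\frac{\ip{B\nu}\nu}{b+a_+}\dd\sigma_A\int(b+a_+)\dd\sigma_A\le3|B|,
\]
which is \eqref{eq:per3}.
\end{proof}

\end{document}
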